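# A short proof of the functional limit theorem for Radix Selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leckey, Neininger and Sulzbach proved by the contraction method that the normalized cost of Radix Selection on a Markov source converges to a Gaussian process on the space of infinite strings. We give a one-page proof from the multivariate central limit theorem and one inequality for the binomial distribution. The proof does not use the Markov property. It covers every source whose prefixes of length $k$ have probability $O(k^{-\tau})$ for some $\tau>4$, and we show that the theorem can fail for $\tau=4$. The same argument gives the limit theorems for the rank-indexed process and for the worst case rank.

## 1. Introduction

### The theorem

Let $\Sigma=\{0,\dots,b-1\}$ with $b\ge2$. Give $\Sigma^\infty$ the product topology and $C(\Sigma^\infty)$ the supremum norm $\|\cdot\|$. Write $v^{(k)}$ for the prefix of length $k$ of a string $v$, and $j(v,w)$ for the length of the longest common prefix of $v$ and $w$. We write $\|\cdot\|_4$ for the $L^4$ norm of a random variable and $\Rightarrow$ for convergence in distribution.

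A *source* is a probability law on $\Sigma^\infty$. Let $S_1,S_2,\dots$ be independent strings with this law. For a finite word $u$ of length $|u|=k$ and for $n\ge 2$, put
$$
\pi(u)=\mathbb P(S_1^{(k)}=u),\qquad N_n(u)=\#\{i\le n:S_i^{(k)}=u\}.
$$
Radix Selection splits the data into buckets according to their next symbol and recurses into one bucket. It stops when that bucket has fewer than two strings. With $\varphi(x)=x\mathbf 1_{\{x\ge2\}}$, its cost along the path $v\in\Sigma^\infty$ is
$$
Z_n(v)=\sum_{k\ge0}\varphi\big(N_n(v^{(k)})\big).
$$
The cost of selecting rank $\ell$ is $Z_n(S_{(\ell)})$, where $S_{(1)}<\dots<S_{(n)}$ are the data in lexicographic order. Set
$$
m(v)=\sum_{k\ge0}\pi(v^{(k)}),\qquad X_n=\frac{Z_n-nm}{\sqrt n}.
$$

Let $q_k=\sum_{|u|=k}\pi(u)^2$, the probability that two independent strings agree in their first $k$ symbols. Our only assumption is
$$
\sum_{k\ge1}q_k^{1/4}<\infty. \tag{C}
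$$
Under (C) the data are almost surely distinct, and $m$ is finite and continuous because $\pi(v^{(k)})\le q_k^{1/2}$.

As in [6], a *Markov source* is a homogeneous Markov chain on $\Sigma$ whose initial probabilities and transition probabilities $p_{rs}$ lie in $(0,1)$. It satisfies (C), since
$$
q_k\le\max_{|u|=k}\pi(u)\le(\max_{r,s}p_{rs})^{k-1}.
$$

**Theorem 1.** *For every source satisfying (C), and in particular for every Markov source, $X_n\Rightarrow H$ in $C(\Sigma^\infty)$. Here $H$ is a centered Gaussian process with continuous paths and*
$$
\mathbb E[H(v)H(w)]=\operatorname{Cov}\big(j(v,S_1),j(w,S_1)\big).
$$
*In the uniform model, where all symbols are independent and uniform,*
$$
\mathbb E[H(v)H(w)]=\frac b{(b-1)^2}-\frac{b+1}{(b-1)^2}\,b^{-j(v,w)}.
$$

### Previous work

Mahmoud, Flajolet, Jacquet and Régnier [7] proved a central limit theorem for uniform data and a uniformly random rank. For Markov sources, Theorem 1 is the main theorem of Leckey, Neininger and Sulzbach [6, Theorem 1.2]. Rank-indexed versions were announced in [5].

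The proof in [6] is the only one I know of. It sets up a system of $b$ distributional recurrences and builds a coupled family of tries by Skorokhod representation. It then constructs a solution of the limiting fixed-point system, introduces accompanying sequences, and concludes by a contraction argument in $L^3$.

Following [8], call a source *$\Pi$-tame with parameter $\tau$* if $\max_{|u|=k}\pi(u)=O(k^{-\tau})$. For such sources with $\tau>2$, convergence of the finite-dimensional distributions of $X_n$ is obtained from the multivariate central limit theorem in [6, Proposition 2.3 and Corollary 2.6].

### What is new

The main contribution is the proof in Section 2. It uses no recurrence, coupling, fixed point, chaining, bound on the height of the trie, or infinite-dimensional central limit theorem.

The idea is to keep the stopping rule $\varphi$ in the estimates. Dropping it turns $Z_n$ into a sum of independent functions $1+j(\cdot,S_i)$, but these functions are unbounded. Correspondingly, a binomial variable $B$ with small mean $\lambda$ has fourth central moment of order $\lambda$, which is too large to sum over the tree. That term comes from the event $B=1$, which $\varphi$ removes. The fourth moment of $\varphi(B)-\lambda$ is $O(\lambda^2)$ for every $\lambda$, so one estimate controls all levels of the tree.

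The other two ingredients are standard. Bounding a maximum over a level of a tree by a sum of powers is familiar from the analysis of Quickselect by Grübel and Rösler [2], and it also appears in [6]. Approximation by truncation is classical [1, Theorem 3.2]. Ischebeck and Neininger [3] use truncation at a fixed level, and a Gaussian series over the tree, for the fluctuations of Quickselect.

The remaining sections are not needed for Theorem 1.

- Section 3 proves the rank-indexed limit theorem [6, Theorem 1.3] by the same method. It gives a closed formula for the covariance for every $b$, where [6] gives the covariance for $b=2$ and the variance for general $b$.
- Section 4 deduces a uniform strong law and the worst case theorem [6, Theorem 1.5], with all moments.
- Section 5 shows that $\tau>4$ is exactly the range in which $\Pi$-tameness guarantees the conclusion of Theorem 1.

No result of [5] or [6] is used.

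## 2. Proof of Theorem 1

**Lemma 2.** *If $B$ is binomial with mean $\lambda$, then $\|\varphi(B)-\lambda\|_4\le3\sqrt\lambda$.*

*Proof.* Suppose $\lambda\ge1$. Expanding the fourth power of a sum of independent centered indicators gives $\mathbb E(B-\lambda)^4\le\lambda+3\lambda^2\le4\lambda^2$. Since $|\varphi(B)-B|\le1$, we get $\|\varphi(B)-\lambda\|_4\le\sqrt{2\lambda}+1\le3\sqrt\lambda$.

Suppose $\lambda<1$. Then $|\varphi(B)-\lambda|$ equals $\lambda$ if $B\le1$, and is at most $B$ otherwise. Also $\mathbb P(B=i)\le\lambda^i/i!\le\lambda^2/i!$ for $i\ge2$. Hence
$$
\mathbb E(\varphi(B)-\lambda)^4\le\lambda^2\Big(1+\sum_{i\ge2}\frac{i^4}{i!}\Big)=15e\,\lambda^2\le81\lambda^2.\qquad\square
$$

For an array $x=(x(u))$ indexed by nonempty words, define the path sums
$$
T_Kx(v)=\sum_{k=1}^Kx(v^{(k)}),\qquad Tx(v)=\sum_{k\ge1}x(v^{(k)}).
$$
The function $T_Kx\in C(\Sigma^\infty)$ depends linearly on finitely many entries of $x$. Put $\varepsilon_K=\sum_{k>K}q_k^{1/4}$, which tends to $0$ by (C).

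**Lemma 3.** *Let $x$ be a random array with $\|x(u)\|_4\le A\sqrt{\pi(u)}$ for all $u$. Then almost surely the series $Tx$ converges uniformly, and*
$$
\big(\mathbb E\|Tx-T_Kx\|^4\big)^{1/4}\le A\varepsilon_K\qquad(K\ge0).
$$

*Proof.* Let $M_k=\max_{|u|=k}|x(u)|$. Then $\mathbb EM_k^4\le\sum_{|u|=k}\mathbb E\,x(u)^4\le A^4q_k$. Minkowski's inequality gives $\|\sum_{k>K}M_k\|_4\le A\varepsilon_K$, which implies both claims. $\square$

**Convergence.** We have $X_n=T\xi_n$, where
$$
\xi_n(u)=\frac{\varphi(N_n(u))-n\pi(u)}{\sqrt n}.
$$
Let $\xi$ be a centered Gaussian array with the same covariances as the countable family of indicators $\mathbf 1\{u\text{ is a prefix of }S_1\}$. Since $\varphi$ changes each count by at most $1$, the multivariate central limit theorem shows that any finitely many entries of $\xi_n$ converge jointly in distribution to those of $\xi$. Thus $T_K\xi_n\Rightarrow T_K\xi$ in $C(\Sigma^\infty)$ for each $K$.

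Lemma 3 applies with $A=3$ to every $\xi_n$, by Lemma 2. It also applies with $A=3$ to $\xi$, because $\xi(u)$ is centered normal with variance at most $\pi(u)$. So $H:=T\xi$ has continuous paths, and for every bounded $1$-Lipschitz function $f:C(\Sigma^\infty)\to\mathbb R$,
$$
|\mathbb Ef(X_n)-\mathbb Ef(H)|\le|\mathbb Ef(T_K\xi_n)-\mathbb Ef(T_K\xi)|+6\varepsilon_K. \tag{1}
$$
Let $n\to\infty$ and then $K\to\infty$. Bounded Lipschitz functions determine weak convergence, so $X_n\Rightarrow H$.

**The covariance.** Each $H(v)$ is the $L^2$ limit of $T_K\xi(v)$, so $H$ is a centered Gaussian process. The series
$$
D_v:=j(v,S_1)=\sum_{k\ge1}\mathbf 1\{S_1^{(k)}=v^{(k)}\}
$$
also converges in $L^2$, since its $k$th term has norm $\pi(v^{(k)})^{1/2}\le q_k^{1/4}$. By the definition of $\xi$, its partial sums have the same covariances as $T_K\xi$. Hence $\mathbb E[H(v)H(w)]=\operatorname{Cov}(D_v,D_w)$.

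In the uniform model $\mathbb P(D_v\ge k)=b^{-k}$ for every $v$, so $\operatorname{Var}D_v=b/(b-1)^2$ and $\mathbb ED_v^2=(b+1)/(b-1)^2$. Let $J=j(v,w)<\infty$. Then $D_v=D_w$ unless $S_1$ begins with $v^{(J)}$, an event of probability $b^{-J}$. Given this event, $D_v-J$ and $D_w-J$ each have the unconditional law of $D_v$, and their product is zero. Therefore
$$
\operatorname{Cov}(D_v,D_w)=\operatorname{Var}D_v-\tfrac12\mathbb E(D_v-D_w)^2=\operatorname{Var}D_v-b^{-J}\,\mathbb ED_v^2 .
$$
This completes the proof of Theorem 1. $\blacksquare$

## 3. The process indexed by ranks

In this section all symbols are independent, with probabilities $p_r=p_0\beta^r$ for $r\in\Sigma$ and some $\beta>0$. This includes the uniform model and all nondegenerate binary memoryless sources. Put
$$
\gamma=\frac1{1-p_0},\qquad\alpha=(\beta-1)\gamma.
$$

For a word $u$, let $l(u)$ and $L_n(u)$ be the sums of $\pi(u')$ and of $N_n(u')$, respectively, over the words $u'<u$ of the same length. For each $k$ the intervals $[l(u),l(u)+\pi(u))$ with $|u|=k$ partition $[0,1]$, the last interval being closed at $1$. These partitions are nested. Let $\mathcal E$ be the countable set of their endpoints in $(0,1)$.

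The quantile function $h(t)\in\Sigma^\infty$ is the string such that $t$ lies in the interval of each of its prefixes. Its empirical version is $h_n(t)=S_{(\min(\lfloor nt\rfloor+1,\,n))}$. For $t<1$ and $|u|=k$,
$$
h_n(t)^{(k)}=u\iff L_n(u)\le nt<L_n(u)+N_n(u). \tag{2}
$$
The normalized cost of selecting the $t$-quantile is
$$
G_n(t)=\frac{Z_n(h_n(t))-n(\alpha t+\gamma)}{\sqrt n}.
$$

**Theorem 4.** *We have $m(h(t))=\alpha t+\gamma$, and $G_n\Rightarrow G$ in $D[0,1]$ with the Skorokhod $J_1$ topology. The process $G$ is centered Gaussian, and with $J=j(h(t),h(t'))$,*
$$
\mathbb E[G(t)G(t')]=(\gamma+\beta\gamma-1)\sum_{k=0}^{J}\pi\big(h(t)^{(k)}\big)-\beta\gamma^2. \tag{3}
$$
*Almost surely, the set of discontinuities of $G$ is $\mathcal E$. The processes $G$ and $H\circ h$ have the same law if and only if $\beta=1$.*

(In the arXiv statement of [6, Theorem 1.3], the sets of continuity and discontinuity points are interchanged, evidently by a misprint.)

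*Proof.* **Step 1: $G_n$ is a path sum, up to a negligible error.** For symbols $r,s$ let
$$
a(r,s)=1-\gamma+\gamma\mathbf 1_{\{s=r\}}-\alpha\mathbf 1_{\{s<r\}}.
$$
Since $\alpha\sum_{s<r}p_s=\gamma(p_r-p_0)$ and $\gamma p_0=\gamma-1$, we have
$$
\sum_sp_s\,a(r,s)=0. \tag{4}
$$
For a possibly empty word $u$ and a symbol $r$, define
$$
W_n(ur)=\sum_sa(r,s)N_n(us),\qquad\eta_n(ur)=\frac{W_n(ur)}{\sqrt n}\,\mathbf 1_{\{N_n(u)\ge2\}}.
$$
Fix $t$ and put $\Psi(u)=\gamma N_n(u)+\alpha(nt-L_n(u))$. From $L_n(ur)=L_n(u)+\sum_{s<r}N_n(us)$ we obtain
$$
N_n(u)+\Psi(ur)-\Psi(u)=W_n(ur). \tag{5}
$$
Let $v=h_n(t)$, and let $d$ be the first level with $N_n(v^{(d)})=1$. Summing (5) over the first $d$ edges of the path $v$ gives
$$
Z_n(v)+\Psi(v^{(d)})-n(\alpha t+\gamma)=\sqrt n\,T\eta_n(v).
$$
We have $0\le nt-L_n(v^{(d)})\le1$, by (2) for $t<1$ and directly for $t=1$. Consequently
$$
\|G_n-(T\eta_n)\circ h_n\|\le\frac{\gamma+|\alpha|}{\sqrt n}. \tag{6}
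$$

Identity (5) also holds with $\pi,l,t$ in place of $N_n,L_n,nt$. Its right side is then zero by (4), and the corresponding $\Psi$ tends to zero along $h(t)$. Summing along $h(t)$ gives $m(h(t))=\alpha t+\gamma$.

**Step 2: the entries.** Let $a_*=\max_{r,s}|a(r,s)|$. Given $N_n(u)=N$, the variable $W_n(ur)$ is a sum of $N$ independent centered variables bounded by $a_*$. Its conditional fourth moment is thus at most $3a_*^4N^2$. Since $N^2\mathbf 1_{\{N\ge2\}}\le2N(N-1)$,
$$
\mathbb E\,\eta_n(ur)^4\le6a_*^4\,\pi(u)^2\le\frac{6a_*^4}{\min_sp_s^2}\,\pi(ur)^2. \tag{7}
$$

Next, $W_n(ur)=\sum_{i\le n}f_{u,r}(S_i)$, where $f_{u,r}(w)=\mathbf 1\{w^{(|u|)}=u\}\,a(r,w_{|u|+1})$. By (4), $f_{u,r}(S_1)$ has mean zero given the first $|u|$ symbols of $S_1$. Also $\mathbb P(N_n(u)\ge2)\to1$. So the finite-dimensional distributions of $\eta_n$ converge to those of a centered Gaussian array $\eta$ with
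$$
\mathbb E[\eta(ur)\eta(u'r')]=\mathbf 1_{\{u=u'\}}\pi(u)\,c(r,r'),\qquad c(r,r')=\sum_sp_s\,a(r,s)a(r',s). \tag{8}
$$
This array also satisfies (7). Thus Lemma 3 applies to $\eta$ and to all $\eta_n$ with a common constant $A$. Define $G=(T\eta)\circ h$. It is centered Gaussian. As a uniform limit of the step functions $(T_K\eta)\circ h$, it is càdlàg and continuous outside $\mathcal E$.

**Step 3: convergence.** By (2), $(T_K\eta_n)\circ h_n$ is the step function with heights $\sum_{k=1}^K\eta_n(u^{(k)})$ on consecutive intervals of lengths $N_n(u)/n$, where $|u|=K$. The heights converge jointly in distribution, and the lengths converge in probability to the constants $\pi(u)>0$.

In the $J_1$ topology, a step function depends continuously on its heights and lengths wherever all lengths are positive. To see this, match the endpoints by a piecewise linear time change. Hence $(T_K\eta_n)\circ h_n\Rightarrow(T_K\eta)\circ h$.

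The Skorokhod distance is at most the uniform distance. By (6) and Lemma 3, every bounded $1$-Lipschitz function $f$ on $D[0,1]$ therefore satisfies, as in (1),
$$
\limsup_{n\to\infty}|\mathbb Ef(G_n)-\mathbb Ef(G)|\le2A\varepsilon_K .
$$
Letting $K\to\infty$ proves $G_n\Rightarrow G$.

**Step 4: properties of the limit.** Let $r\le r'$. By (4),
$$
c(r,r')=\sum_sp_s\big(a(r,s)+\gamma-1\big)a(r',s).
$$
The coefficients $p_s(a(r,s)+\gamma-1)$ sum to $\gamma-1$, vanish for $s>r$, and equal $\gamma p_r$ at $s=r$. For $s\le r$ we have $a(r',s)=1-\beta\gamma+\beta\gamma\mathbf 1_{\{s=r=r'\}}$. Hence
$$
c(r,r')=\beta\gamma^2p_r\mathbf 1_{\{r=r'\}}-\kappa,\qquad\kappa=(\gamma-1)(\beta\gamma-1).
$$
With $v=h(t)$, equation (8) now gives
$$
\mathbb E[G(t)G(t')]=\beta\gamma^2\sum_{k=1}^J\pi(v^{(k)})-\kappa\sum_{k=0}^J\pi(v^{(k)}),
$$
which is (3). In particular,
$$
\operatorname{Var}G(t)=(\gamma+\beta\gamma-1)(\alpha t+\gamma)-\beta\gamma^2.
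$$
For $b=2$ we have $\kappa=1$ and $c(r,r)=p_r/(1-p_r)$. The covariance then takes the form $-\pi(v^{(J)})+\sum_{k=1}^J\pi(v^{(k)})/(1-p_{v_k})$ given in [6], with the first term read as $0$ if $J=\infty$.

For $t\in\mathcal E$, the strings $v=h(t)$ and $w=h(t-)$ differ. By the same covariance computation, the jump $T\eta(v)-T\eta(w)$ is normal with variance
$$
(\gamma+\beta\gamma-1)\sum_{k>j(v,w)}\big(\pi(v^{(k)})+\pi(w^{(k)})\big)>0.
$$
Since $\mathcal E$ is countable, almost surely $G$ jumps at every point of $\mathcal E$.

If $\beta=1$, then (3) reduces to the uniform covariance in Theorem 1. If $\beta\ne1$, consider $t\in[p_0,1]$. The strings $h(0)$ and $h(t)$ have different first symbols, so $\mathbb E[G(0)G(t)]=-\kappa$ does not depend on $t$. On the other hand $D_{h(0)}D_{h(t)}=0$, so
$$
\mathbb E[H(h(0))H(h(t))]=-(\gamma-1)(\alpha t+\gamma-1),
$$
which does depend on $t$. $\blacksquare$

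## 4. Moments, the strong law and the worst case

Let $m_{\max}=\max_v m(v)$ and $\Sigma_{\max}=\{v:m(v)=m_{\max}\}$.

**Corollary 5.** *For a Markov source:*

1. *$\sup_n\mathbb E\|X_n\|^\nu<\infty$ for every $\nu\ge1$.*
2. *$\|Z_n/n-m\|\to0$ almost surely and in every $L^\nu$, $1\le\nu<\infty$.*
3. *$(\max_vZ_n(v)-nm_{\max})/\sqrt n\Rightarrow\max_{v\in\Sigma_{\max}}H(v)$, with convergence of all moments.*

*Proof.* (1) We may assume $\nu\ge4$. Below, $C_\nu$ denotes constants depending only on $\nu$. Let $B$ be binomial with mean $\lambda$. For $\lambda<1$, the proof of Lemma 2 gives $\mathbb E|\varphi(B)-\lambda|^\nu\le C_\nu\lambda^2$. For $\lambda\ge1$ and $\theta=\pm\lambda^{-1/2}$,
$$
\mathbb Ee^{\theta(B-\lambda)}\le e^{\lambda(e^\theta-1-\theta)}\le e^{\lambda\theta^2}=e,
$$
so $\mathbb E|\varphi(B)-\lambda|^\nu\le C_\nu\lambda^{\nu/2}$. In both cases, taking $\lambda=n\pi(u)$ and dividing by $n^{\nu/2}$ gives $\mathbb E|\xi_n(u)|^\nu\le C_\nu\pi(u)^2$. The proof of Lemma 3 with exponent $\nu$ yields
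$$
(\mathbb E\|X_n\|^\nu)^{1/\nu}\le\sum_{k\ge1}(C_\nu q_k)^{1/\nu}.
$$
This is finite because $q_k$ decays geometrically.

(2) By (1), $\mathbb E\|Z_n/n-m\|^\nu=O(n^{-\nu/2})$. For $\nu=4$ this is summable in $n$, which gives almost sure convergence.

(3) The variable in question is $\Phi_n(X_n)$, where
$$
\Phi_n(f)=\max_v\big(f(v)-\sqrt n\,(m_{\max}-m(v))\big).
$$
Clearly $\Phi_n(f)\ge\Phi(f):=\max_{\Sigma_{\max}}f$. If $v_n$ attains $\Phi_n(f)$, then $m_{\max}-m(v_n)\le2\|f\|/\sqrt n$, so every limit point of $(v_n)$ lies in $\Sigma_{\max}$. By compactness,
$$
\limsup_n\Phi_n(f)\le\limsup_nf(v_n)\le\Phi(f).
$$
Each $\Phi_n$ is $1$-Lipschitz, so $f_n\to f$ implies $\Phi_n(f_n)\to\Phi(f)$. The extended continuous mapping theorem [4, Theorem 4.27] states that this property and $X_n\Rightarrow H$ imply $\Phi_n(X_n)\Rightarrow\Phi(H)$. All moments converge by (1), since $|\Phi_n(X_n)|\le\|X_n\|$. $\blacksquare$

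## 5. The scope of condition (C)

**Chains with zero transition probabilities.** A footnote in [6] states that the theorem extends to irreducible chains with any initial law, provided some transition probability lies in $(0,1)$. These chains also satisfy (C).

Let $\rho$ be the largest transition probability below $1$. Among any $b$ consecutive transitions, one has probability at most $\rho$. Otherwise they would contain a cycle of transitions of probability $1$. By irreducibility this cycle would contain every state, and all transition probabilities would be $0$ or $1$. Thus $q_k\le\max_{|u|=k}\pi(u)\le\rho^{\lfloor(k-1)/b\rfloor}$, and both Theorem 1 and the proof of Corollary 5 apply.

**Tame sources.** Since $q_k\le\max_{|u|=k}\pi(u)$, Theorem 1 holds for every $\Pi$-tame source with parameter $\tau>4$. This range cannot be enlarged.

**Proposition 6.** *There is a source with $q_k\le\max_{|u|=k}\pi(u)\le k^{-4}$ for all $k\ge1$ such that $(X_n)$ is not tight in $C(\Sigma^\infty)$. In particular, the exponent $1/4$ in (C) cannot be replaced by a larger one.*

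*Proof.* Take $b=16$. Let the symbols in positions $1,2,4,8,\dots$ be independent and uniform, and let all other symbols be $0$. A word of length $k$ has probability at most $16^{-\lfloor\log_2k\rfloor-1}\le k^{-4}$.

Let $K\ge2$ be a power of two and let $n=4K^2$. There are $16K^4=n^2$ possible prefixes of length $K$, all equally likely. The probability that two of the $n$ strings share such a prefix is
$$
1-\prod_{i=1}^{n-1}(1-i/n^2)\ge1-e^{-1/4}.
$$
On this event the two strings also share their first $2K-1$ symbols. Let $v$ be one of them, and let $w=v^{(K)}111\ldots$. Every prefix of $w$ longer than $K$ has probability zero, so almost surely on this event
$$
X_n(v)-X_n(w)=\sum_{k>K}\xi_n(v^{(k)})\ge\frac{2(K-1)}{2K}-2K\sum_{k>K}k^{-4}.
$$
The right side tends to $1$ as $K\to\infty$. Hence, for all large powers of two $K$,
$$
\mathbb P\Big(\sup_{j(v,w)\ge K}|X_{4K^2}(v)-X_{4K^2}(w)|\ge\tfrac12\Big)\ge1-e^{-1/4}.
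$$
Compact subsets of $C(\Sigma^\infty)$ are uniformly equicontinuous, so $(X_n)$ is not tight. $\blacksquare$
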